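\documentclass[reqno,12pt]{amsproc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=1.5cm,bottom=1.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{oldthm}{\bf Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem*{conjecture}{\bf Conjecture}
\newtheorem{remark}{\bf Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Zero sets of sparse Walsh polynomials\\ and Lovett's conjecture for XOR matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function on $\F_2^n$ with $s$ nonzero Fourier coefficients, supported on a set of density $\e$ bounded away from $1$, vanishes on an affine subspace of codimension $O(\sqrt{\e s})$. Nothing is assumed about the size or the signs of its values. This confirms, for XOR matrices, Lovett's conjecture on zero submatrices of sparse matrices of low rank. Examples show that the bound is sharp.
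\end{abstract}
\maketitle

\section{Introduction}
A function with a small spectrum cannot vanish on an arbitrary set, and describing the sets on which it can vanish is a basic form of the uncertainty principle. We deal with this question for Walsh polynomials
\begin{align*}
f(x)=\sum_{\xi\in G}\widehat f(\xi)\chi_\xi(x),\qquad \chi_\xi(x):=(-1)^{\xi\cdot x},\quad x\in G:=\F_2^n.
\end{align*}
Let $s$ be the number of nonzero coefficients of $f$, let $\e$ be the density of its support, and let $\delta:=1-\e$ be the density of its zero set. The classical uncertainty principle says that $\e s\geq 1$ unless $f\equiv 0$. One would like to know more, namely, whether the zero set has to contain a large affine subspace (a {\it coset}, for short). For functions with two values the following is known \cite{TWXZ}; see \cite{STV} for a related result and \cite{Z} for recent developments.

\begin{oldthm}[Tsang, Wong, Xie, Zhang, 2013]\label{twxz}
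Every function $f:G\to\{-1,1\}$ is constant on a coset $V$ with
\begin{align*}
\codim V\lesssim\sum_{\xi}|\widehat f(\xi)|\leq\sqrt s.
\end{align*}
\end{oldthm}
Here and below $X\lesssim Y$ stands for $X\leq CY$ with an absolute constant $C$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$. The symbols $\P$ and $\E$ refer to the uniform measure, and so do all $L_p$-norms.

The interest in such results comes from the log-rank conjecture. The {\it XOR matrix} $\{f(x+y)\}_{x,y\in G}$ has rank $s$, and a coset on which $f$ is constant produces a constant submatrix. By finding large constant submatrices, Lovett \cite{L} proved that any Boolean matrix of rank $r$ has communication complexity $O(\sqrt r\log r)$; the logarithm was later removed by Sudakov and Tomon \cite{ST}. Motivated by matrix rigidity, Lovett suggested that the square root has nothing to do with the entries being Boolean.

\begin{conjecture}[Lovett, 2016] A real $N\times N$ matrix of rank $r$ with at most $\e N^2$ nonzero entries, $\e\leq 1/2$, contains a zero submatrix both sides of which are at least $N\exp(-C\sqrt{\e r})$.
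\end{conjecture}

For unrestricted entries, the published bounds known to us have an exponent linear in $r$ (see \cite{SS}), and XOR matrices are no exception. More is known under additional assumptions of two kinds.

\subsection*{Restrictions on the values.} The proofs for Boolean matrices use that a nonzero entry can be neither very small nor very large. The farthest-reaching result in this direction is due to Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}.

\begin{oldthm}[Hunter, Milojevi\'c, Sudakov, Tomon, 2024]\label{hmst}
Let an $N\times N$ matrix of rank $r$ have nonnegative integer entries with mean value $\e\leq 1/2$. Then it contains a zero submatrix both sides of which are at least $N\exp(-C\sqrt{\e r})$.
\end{oldthm}
Note that $\e$ is here the mean of the entries, which can be much larger than the density of the nonzero ones. If the nonzero entries have wildly different sizes, then no norm of the matrix reflects the position of its zeros.

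\subsection*{Restrictions on the frequencies.} On the other hand, sizes play no role in the Littlewood-Offord theory, which starts from the following result \cite{E}.

\begin{oldthm}[Erd\H os, 1945]\label{erd}
If the $s$ frequencies of a real Walsh polynomial are linearly independent, then $\delta\lesssim s^{-1/2}$.
\end{oldthm}
There are analogues for polynomials of low degree, see \cite{MNV}. They rely on the product structure of the cube, which is of no help for an arbitrary spectrum.

Our aim is to remove both kinds of restrictions at once. We prove the following.

\begin{theorem}\label{m}
Let $f:\F_2^n\to\mathbb{C}$ have $s$ nonzero Fourier coefficients, and let its zero set have density $\delta=1-\e>0$.

a) The function $f$ vanishes on a coset $V$ with
\begin{align}\label{main}
\codim V\lesssim\delta^{-17}\sqrt{\e s}.
\end{align}

b) The matrix $\{f(x+y)\}$, which has order $N=2^n$ and rank $s$, contains a zero submatrix both sides of which are at least $N\exp(-C\delta^{-17}\sqrt{\e s})$.
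\end{theorem}
Thus, Lovett's conjecture is true for XOR matrices, and for them the restriction $\e\leq1/2$ can be replaced by any bound $\e\leq\e_0<1$. We do not prove the conjecture for general matrices. Theorem \ref{re} shows that the factor $\sqrt{\e s}$ is sharp in both parts and that the exponent $17$ in \eqref{main}, which we did not try to optimize, cannot be made less than $1$.

The main tool is Lemma \ref{reg}, which partitions $G$ into cosets on each of which a given function has few short additive relations in its spectrum. Measuring the progress of a restriction by the loss in the $\ell_1$-norm of the coefficients is the method of \cite{STV,TWXZ}. The general plan of making a function almost Gaussian on the leaves of a decision tree is familiar from the theory of low-degree polynomials \cite{DSTW,MNV}. The comparison of two levels of $f$ in Lemma \ref{inc} follows the good-$\lambda$ method of Burkholder and Gundy \cite{BG}.

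\section{Proof of the theorem on zero sets}

We identify a coset $V=x_0+H$ with the group $H$ and write $\widehat V:=G/H^{\perp}$ for the dual group. For a real function $g$ on $V$, the moduli of its Fourier coefficients do not depend on the choice of $x_0$. We call
\begin{align*}
w(\xi)=w_V(\xi):=|\widehat g(\xi)|,\quad \xi\in\widehat V\setminus\{0\},
\end{align*}
the {\it weights} of $g$ on $V$, and put $m(V):=\sum_{\xi\neq0}w_V(\xi)$. A character $\chi_\eta,\;\eta\in\widehat V\setminus\{0\},$ splits $V$ into two halves, each with the dual group $\widehat V/\{0,\eta\}$. For $\xi\notin\{0,\eta\}$, the weights of the class $\{\xi,\xi+\eta\}$ on these halves are, in some order,
\begin{align}\label{split}
w(\xi)+w(\xi+\eta)\quad\text{and}\quad|w(\xi)-w(\xi+\eta)|.
\end{align}
A {\it tree} is a partition of $G$ into cosets, called {\it leaves}, obtained by successive splittings. A random leaf is the one containing a uniformly distributed point. By $\E_V$ and $\P_V$ we denote averaging over $V$.

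For a nonempty set $T\subset\widehat V\setminus\{0\}$, we define
\begin{align*}
\pi(T):=\prod_{\xi\in T}w(\xi),\qquad \pi_*(T):=\min_{\xi\in T}\pi(T\setminus\{\xi\}),
\end{align*}
where $\pi(\varnothing):=1$. Thus, $\pi_*(T)$ is the product of all the weights except the largest one, and it is nondecreasing in each weight. We call $T$ a {\it circuit} if it is a minimal linearly dependent set. A circuit has zero sum and at least three elements. For $l\geq2$ and $\eta\neq0$, let
\begin{align*}
D_l(\eta):=\sum\pi_*(T),
\end{align*}
where the sum is taken over all linearly independent $l$-element sets $T$ with sum $\eta$.

Let $k\geq8$ be even, $\gamma:=1/(2k)$, and $\rho>0$. We say that $g$ is {\it $(k,\rho)$-regular} on $V$ if
\begin{align}\label{regdef}
w(\eta)\leq\gamma\rho\quad\text{and}\quad D_l(\eta)\leq\gamma\rho^{l-1}\quad\text{for all}\;\;\eta\neq0,\;2\leq l\leq k.
\end{align}
This property is preserved if the weights are decreased.

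\begin{lemma}\label{reg} For any real function $g$ on $G$, any even $k\geq8$, and any $\rho>0$, there is a tree such that $g$ is $(k,\rho)$-regular on each leaf $V$ and
\begin{align*}
\E\codim V\leq\frac{10k}{\rho}\sum_{\xi\neq0}|\widehat g(\xi)|.
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity, we can assume that $\rho=1$. Put $D_1(\eta):=w(\eta)$ and call a coset {\it $l$-good} if $D_j(\eta)\leq\gamma$ for all $j\leq l$ and all $\eta\neq0$. Starting from $G$, we proceed as follows. If the current coset is not $k$-good, we take the least $l$ such that $D_l(\eta)>\gamma$ for some $\eta$, and split the coset by $\chi_\eta$. We call this an {\it $l$-step}, and the number $D_1(\eta)+D_2(\eta)$, its {\it loss}. The process terminates, since a point is $k$-good.

By \eqref{split}, the mean of $m$ over the two halves equals its previous value minus the loss. Hence, if $m^*$ is the value of $m$ at a leaf and $\Lambda$ is the sum of the losses on the path to this leaf, then
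\begin{align}\label{mart}
\E(m^*+\Lambda)=m(G).
\end{align}
A path contains at most $\Lambda/\gamma=2k\Lambda$ steps with $l\leq2$. In view of \eqref{mart}, it remains to show that, for every path and every $3\leq l\leq k$, the number $n_l$ of its $l$-steps satisfies
\begin{align}\label{nl}
n_l\leq8(m^*+\Lambda).
\end{align}

Fix a path and $l$. For $3\leq j\leq l$, let $I_j(V)$ be the sum of $\pi_*(T)$ over all $j$-element circuits $T\subset\widehat V$. If $\xi$ is an element of $T$ of the least weight, then $\pi_*(T)=w(\xi)\pi_*(T\setminus\{\xi\})$, and $T\setminus\{\xi\}$ is an independent set with sum $\xi$. So, for an $(l-1)$-good $V$,
\begin{align}\label{Ibound}
0\leq I_j(V)\leq\sum_{\xi\neq0}w(\xi)D_{j-1}(\xi)\leq\gamma m(V).
\end{align}

Let $V\supset V'$ be two consecutive members of the sequence of all $(l-1)$-good cosets on the path. Write $\widehat{V'}=\widehat V/U$ and $w=w_V$, and let $\Delta$ be the sum of the losses between $V$ and $V'$. There is a function $w'$ on $\widehat V\setminus\{0\}$ such that
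\begin{align}\label{wprime}
0\leq w'(\xi)\leq w(\xi),\qquad\sum_{\xi\neq0}(w(\xi)-w'(\xi))\leq2\Delta,
\end{align}
the elements of $\supp w'$ lie in distinct nonzero classes modulo $U$, and $w'(\xi)\leq w_{V'}(\xi+U)$ on $\supp w'$. Indeed, start with $w'=w$ and follow the steps, so that each current nonzero class contains at most one element of $\supp w'$, whose $w'$-value does not exceed the weight of the class. When we split by $\chi_\eta$, we make $w'$ zero on the class $\eta$. When two classes of weights $a\geq b$ merge, we make $w'$ zero on the second one and, if necessary, lower it on the first one to the new weight, which is at least $a-b$. This decreases $\sum w'$ by at most twice the loss of the step.

Let $\pi_*'$ be defined by means of $w'$. Say that a set $T\subset\supp w'$ {\it survives} if its image in $\widehat V/U$ is a circuit. Denote by $N_j$ the sum of $\pi'_*(T)$ over all surviving independent $j$-element sets. For $\zeta\in U$ and $3\leq j\leq l$, let $\mathcal T_j(\zeta)$ be the family of all $j$-element circuits if $\zeta=0$, and of all independent $j$-element sets with sum $\zeta$ otherwise. In both cases, all proper subsets of its members are independent. We claim that
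\begin{align}\label{surv}
\sum_{\substack{T\in\mathcal T_j(\zeta)\\ T\;\text{survives}}}\pi'_*(T)\geq\sum_{T\in\mathcal T_j(\zeta)}\pi_*(T)-2\gamma\Delta-\gamma\sum_{3\leq i<j}N_i.
\end{align}

First, as a function of the single weight $y=w(\xi)$, the quantity $\pi_*(T)$ equals the minimum of $\pi(T\setminus\{\xi\})$ and $y\pi_*(T\setminus\{\xi\})$. Changing the weights one at a time, we get
\begin{align*}
\pi_*(T)-\pi'_*(T)\leq\sum_{\xi\in T}(w(\xi)-w'(\xi))\pi_*(T\setminus\{\xi\}).
\end{align*}
The set $T\setminus\{\xi\}$ is independent and has the sum $\xi+\zeta$, which is therefore nonzero. As $D_{j-1}\leq\gamma$, it follows from \eqref{wprime} that the passage from $\pi_*$ to $\pi_*'$ decreases the sum over $\mathcal T_j(\zeta)$ by at most $2\gamma\Delta$.

Second, suppose that $T\in\mathcal T_j(\zeta)$ does not survive and $\pi'_*(T)>0$. Then $T\subset\supp w'$, and the image of $T$ consists of $j$ distinct nonzero classes with zero sum. Since it is not a circuit, $T$ has a surviving proper subset $A$. Both $A$ and $B:=T\setminus A$ are independent, $3\leq|A|<j$, and
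\begin{align*}
\pi'_*(T)\leq\pi'_*(A)\pi(B).
\end{align*}
Given $A$, the size and the sum of $B$ are prescribed. All the weights are at most $1$, so the sum of $\pi(B)$ over all possible $B$ does not exceed $\max_\eta D_{j-|A|}(\eta)\leq\gamma$. Thus, such sets $T$ contribute at most $\gamma\sum_{3\leq i<j}N_i$, and \eqref{surv} follows.

Different surviving sets have different images, and the weights on $V'$ dominate $w'$. Hence, $I_j(V')$ is at least $N_j$ plus the left-hand side of \eqref{surv} with $\zeta=0$, which gives
\begin{align}\label{Nj}
N_j\leq I_j(V')-I_j(V)+2\gamma\Delta+\gamma\sum_{3\leq i<j}N_i.
\end{align}
If the step made at $V$ is an $l$-step, then its frequency $\eta$ belongs to $U$, and \eqref{surv} with $j=l,\;\zeta=\eta$ yields
\begin{align}\label{Nl}
\gamma<D_l(\eta)\leq N_l+2\gamma\Delta+\gamma\sum_{3\leq i<l}N_i.
\end{align}

Let $N_j^*$ be the sum of $N_j$ over all consecutive pairs $V\supset V'$, and let $X:=\max_{3\leq j\leq l}N_j^*$. The last $(l-1)$-good coset on the path is the leaf. Summing \eqref{Nj} and using \eqref{Ibound} and $\gamma k=1/2$, we obtain $X\leq\gamma m^*+2\gamma\Lambda+X/2$, that is, $X\leq2\gamma(m^*+2\Lambda)$. Every $l$-step is made at an $(l-1)$-good coset, so \eqref{Nl} implies
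\begin{align*}
\gamma n_l\leq\tfrac32X+2\gamma\Lambda\leq3\gamma m^*+8\gamma\Lambda.
\end{align*}
This proves \eqref{nl} and the lemma.
\end{proof}

Next we show that a regular function behaves like a Gaussian variable on scales larger than $\rho$. We will use Esseen's inequality \cite{Es}: for a real random variable $h$ and $\tau>0$,
\begin{align}\label{ess}
\sup_{y\in\mathbb R}\P(|h-y|\leq1/\tau)\lesssim\frac1\tau\int_{-\tau}^{\tau}|\E e^{ith}|\,dt.
\end{align}

\begin{lemma}\label{gauss} Let $g$ be $(k,\rho)$-regular on $V$. Then

a) $\E_Vg^4\leq24(\E_Vg^2+\rho^2)\,\E_Vg^2$;

b) if $\E_Vg^2\geq k^2\rho^2$, then $\P_V(|g|\leq\rho)\lesssim k^{-1/2}$.
\end{lemma}

\begin{proof}
Write $g=\mu+h$, where $\mu=\E_Vg$ and $h=\sum_{\xi\neq0}c_\xi\chi_\xi$, and put $a^2:=\E_Vh^2$. Let $R_j$ be the sum of $\pi(T)$ over all $j$-element circuits. If $\xi$ is an element of a circuit $T$ of the largest weight, then $\pi(T)\leq w(\xi)^2\pi_*(T\setminus\{\xi\})$. So, by \eqref{regdef},
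\begin{align}\label{Rj}
R_j\leq\sum_{\xi\neq0}w(\xi)^2D_{j-1}(\xi)\leq\gamma a^2\rho^{j-2},\qquad3\leq j\leq k.
\end{align}

Four nonzero frequencies with zero sum either split into two equal pairs or form a circuit. Therefore, $\E_Vh^4\leq3a^4+24R_4\leq3a^4+3a^2\rho^2$, and the part a) follows from $g^4\leq8(\mu^4+h^4)$.

We pass to the part b). If $a<\sqrt k\rho$, then $\mu^2\geq(k^2-k)\rho^2$, whence $|\mu|-\rho\geq k\rho/2$, and Chebyshev's inequality gives $\P_V(|g|\leq\rho)\leq4/k$. Assume now that $a\geq\sqrt k\rho$. For complex $z$ with $|z|\leq1/(4\rho)$, we have
\begin{align*}
\psi(z):=\E_Ve^{izh}=\prod_{\xi\neq0}\cos(zc_\xi)\sum_{T}\prod_{\xi\in T}i\tan(zc_\xi),
\end{align*}
where $T$ runs over all subsets of $\widehat V\setminus\{0\}$ with zero sum, including the empty one. Let $\psi_k$ be given by the same formula with the restriction $|T|\leq k$. Then $\psi$ and $\psi_k$ have the same Taylor coefficients up to the order $k$.

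Any set with zero sum is a disjoint union of circuits, and $|\tan(zc_\xi)|\leq2|z|w(\xi)$. Hence, by \eqref{Rj} and $\gamma\leq1/16$, the sum in the definition of $\psi_k$ does not exceed in absolute value
\begin{align*}
\exp\Big(\sum_{j=3}^k(2|z|)^jR_j\Big)\leq\exp(4\gamma|z|^2a^2)\leq\exp(|z|^2a^2/4).
\end{align*}
Since $|\cos u|\leq e^{|u|^2/2}$ for complex $u$ and $|\cos u|\leq e^{-u^2/2}$ for $u\in[-1,1]$, we get
\begin{align}\label{psik}
|\psi_k(z)|\leq e^{|z|^2a^2}\quad\text{and, for real}\;z,\quad|\psi_k(z)|\leq e^{-z^2a^2/4}.
\end{align}

Let $b_j$ be the Taylor coefficients of $\psi_k$, and let $t$ be real with
\begin{align*}
|t|\leq\tau:=\min\Big(\frac1{8\rho},\frac{\sqrt k}{4a}\Big).
\end{align*}
Cauchy's estimate on the circle $|z|=2|t|$ gives $|b_jt^j|\leq2^{-j}e^{k/4}$. As $k$ is even, Taylor's formula yields
\begin{align*}
\Big|\psi(t)-\sum_{j<k}b_jt^j\Big|\leq\frac{t^k\,\E_Vh^k}{k!}=|b_kt^k|.
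\end{align*}
Thus, $|\psi(t)-\psi_k(t)|\leq3\cdot2^{-k}e^{k/4}\leq3(2/3)^k$. Combining this with \eqref{ess} and \eqref{psik}, and noting that $1/\tau\geq\rho$, we arrive at
\begin{align*}
\P_V(|g|\leq\rho)\lesssim\frac1{\tau a}+\Big(\frac23\Big)^k\lesssim\frac\rho a+\frac1{\sqrt k}\lesssim\frac1{\sqrt k}.
\end{align*}
\end{proof}

In the next two lemmas, $f\not\equiv0$ is a real function on $G$ with spectrum $S$. For a subspace $U$, we denote by $|S/U|$ the number of classes modulo $U$ that meet $S$. We will assume that, for some $\lambda>0$ and $0<\kappa\leq1/320$,
\begin{align}\label{stab}
|S|\leq\lambda^2\qquad\text{and}\qquad|S|-|S/U|\leq\kappa\lambda\dim U\quad\text{for all}\;U.
\end{align}
Define
\begin{align*}
Q:=\max_{\sigma>0}\sigma^{3/2}\#\{\xi:|\widehat f(\xi)|\geq\sigma\},\qquad W:=\max_{t>0}t^{3/2}\P(|f|\geq t).
\end{align*}
Integrating the distribution function, we see that, for any $t>0$,
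\begin{align}\label{trunc}
\E\min(f^2,t^2)\leq4Wt^{1/2},\qquad\E\big(|f|^{4/3}1_{\{|f|>t\}}\big)\leq9Wt^{-1/6},
\end{align}
and, for any $\theta>0$,
\begin{align}\label{ctrunc}
\sum_{|\widehat f(\xi)|\leq\theta}|\widehat f(\xi)|^2\leq4Q\theta^{1/2},\qquad\sum_{|\widehat f(\xi)|>\theta}|\widehat f(\xi)|\leq3Q\theta^{-1/2}.
\end{align}

\begin{lemma}\label{hl} Under condition \eqref{stab}, there holds $Q\lesssim\lambda^{1/2}W$.
\end{lemma}

\begin{proof}
Let the maximum in the definition of $Q$ be attained at $\sigma$. Put $S':=\{\xi:|\widehat f(\xi)|\geq\sigma\}$ and $M:=|S'|\leq\lambda^2$, so that $Q=\sigma^{3/2}M$. Apply Lemma \ref{reg} with $k=8$ and $\rho=\lambda$ to
\begin{align*}
g:=\sum_{\xi\in S'}\sgn\widehat f(\xi)\,\chi_\xi.
\end{align*}
The resulting tree satisfies $\E\codim V\leq80M/\lambda$.

For a leaf $V$, write $\widehat V=G/U$, and let $S_V$ consist of those $\xi\in S'$ that are not congruent modulo $U$ to any other element of $S$. By \eqref{stab},
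\begin{align*}
|S'\setminus S_V|\leq2(|S|-|S/U|)\leq2\kappa\lambda\codim V,
\end{align*}
whence $\E|S_V|\geq M-160\kappa M\geq M/2$.

Define a function $h$ on $G$ by putting $h:=\sum_{\xi\in S_V}\sgn\widehat f(\xi)\,\chi_\xi$ on each leaf $V$. Then $\E_V(fh)=\sum_{\xi\in S_V}|\widehat f(\xi)|$ and $\E_Vh^2\leq M$. The weights of $h$ on $V$ do not exceed those of $g$, so Lemma \ref{gauss}a) gives $\E_Vh^4\leq48\lambda^2M$. We split $|f|$ at the height $t=\lambda\sigma$ and use H\"older's inequality along with \eqref{trunc}:
\begin{align*}
\frac{\sigma M}{2}\leq\E(fh)&\lesssim(Wt^{1/2})^{1/2}M^{1/2}+(Wt^{-1/6})^{3/4}(\lambda^2M)^{1/4}\\
&=\sigma M\bigg(\Big(\frac{\lambda^{1/2}W}{Q}\Big)^{1/2}+\Big(\frac{\lambda^{1/2}W}{Q}\Big)^{3/4}\bigg).
\end{align*}
The claim follows.
\end{proof}

\begin{remark} Lemma \ref{hl} is a weak-type inequality of Hardy-Littlewood-Paley kind. It fails without the second condition in \eqref{stab}: if $\widehat f$ is the indicator of a subspace with $\lambda^2$ elements, then $Q=\lambda W$.
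\end{remark}

For a coset $V$, let $\delta(V):=\P_V(f=0)$.

\begin{lemma}\label{inc} There is an absolute constant $c_0\in(0,1/320]$ with the following property. If $\delta(G)\geq\delta_0>0$ and \eqref{stab} holds with $\kappa=c_0\delta_0^{16}$, then there exists a coset $V$ such that
\begin{align*}
\delta(V)>\delta(G)+\frac\kappa\lambda\codim V.
\end{align*}
\end{lemma}

\begin{proof}
All the implicit constants below are independent of $c_0$. Choose an even $k\geq8$ with $k\asymp\delta_0^{-2}$ so that the probability in Lemma \ref{gauss}b) is at most $\delta_0/4$. Let the maximum in the definition of $W$ be attained at $t_0$, and put $p_0:=\P(|f|\geq t_0)>0$. With parameters $L\geq2$ and $\beta\in(0,1]$ to be fixed shortly, we set
\begin{align*}
\rho:=\frac{t_0}L,\qquad\theta:=\frac{\beta\rho}\lambda,\qquad\text{so that}\quad W=L^{3/2}p_0\rho^{3/2}.
\end{align*}
Write $f=g+u$, where $u$ collects the terms with $|\widehat f(\xi)|\leq\theta$. By \eqref{ctrunc} and Lemma \ref{hl},
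\begin{align}\label{gu}
\E u^2\lesssim\beta^{1/2}L^{3/2}p_0\rho^2,\qquad\sum_\xi|\widehat g(\xi)|\lesssim\beta^{-1/2}L^{3/2}p_0\lambda\rho.
\end{align}
Together with \eqref{trunc}, this implies
\begin{align}\label{ming}
\E\min(g^2,\rho^2)\leq2\E\min(f^2,\rho^2)+2\E u^2\lesssim L^{3/2}p_0\rho^2.
\end{align}

Take the tree provided by Lemma \ref{reg} for $g$, $k$, and $\rho$. Let $\Omega$ be the union of its leaves with $\E_Vg^2\geq k^2\rho^2$, and let $p:=\P(\Omega)$. On any other leaf, Lemma \ref{gauss}a) gives $\E_Vg^4\leq32k^2\rho^2\E_Vg^2$. Hence, at least a half of $\E_Vg^2$ comes from the set $\{|g|\leq8k\rho\}$, and
\begin{align*}
\E_Vg^4\lesssim k^4\rho^2\,\E_V\min(g^2,\rho^2).
\end{align*}
Averaging over these leaves and using \eqref{ming}, we obtain
\begin{align*}
\P(\{|g|\geq t_0/2\}\setminus\Omega)\lesssim(L\rho)^{-4}k^4\rho^2\cdot L^{3/2}p_0\rho^2=k^4L^{-5/2}p_0.
\end{align*}
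Fix $L\asymp k^2$ so that this probability is at most $p_0/4$. Then, using \eqref{gu}, fix $\beta\asymp\delta_0^2L^{-3}$ so that
\begin{align}\label{usmall}
\P(|u|>\rho)\leq\delta_0p_0/8.
\end{align}
If $|f|\geq t_0$ and $|u|\leq\rho$, then $|g|\geq t_0/2$. Thus, $p_0\leq p+p_0/4+p_0/8$, whence $p\geq p_0/2$.

At a zero of $f$ we have either $|g|\leq\rho$ or $|u|>\rho$. So, by the choice of $k$ and \eqref{usmall},
\begin{align*}
\P(\{f=0\}\cap\Omega)\leq\frac{\delta_0p}4+\frac{\delta_0p_0}8\leq\frac{\delta_0p}2.
\end{align*}
The mean value of $\delta(V)$ over the leaves is $\delta(G)$, therefore
\begin{align*}
\E(\delta(V)-\delta(G))_+=\E(\delta(G)-\delta(V))_+\geq\delta(G)p-\frac{\delta_0p}2\geq\frac{\delta_0p_0}4.
\end{align*}
On the other hand, by Lemma \ref{reg} and \eqref{gu},
\begin{align*}
\frac\kappa\lambda\E\codim V\lesssim\kappa k\beta^{-1/2}L^{3/2}p_0\asymp\kappa\delta_0^{-1}k^7p_0\asymp c_0\delta_0p_0.
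\end{align*}
If $c_0$ is small enough, the left-hand side is less than $\delta_0p_0/4$, and one of the leaves has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m}] We may suppose that $f\not\equiv0$. The characters are real, so for any real $y$ the spectrum of $\operatorname{Re}f+y\operatorname{Im}f$ is contained in that of $f$. For all but finitely many $y$, this function has the same zeros as $f$. Hence, it suffices to consider real $f$.

Denote by $s(V)$ the number of nonzero Fourier coefficients of the restriction of $f$ to a coset $V$. This number does not increase when $V$ is replaced by a smaller coset. Put
\begin{align*}
\lambda:=\sqrt{\frac{2s}{\e\delta}},\qquad\delta_0:=\frac\delta2,\qquad\kappa:=c_0\delta_0^{16},
\end{align*}
and let $V_*$ be a coset maximizing
\begin{align*}
\Phi(V):=\delta(V)-\frac{s(V)}{\lambda^2}-\frac\kappa\lambda\codim V.
\end{align*}
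Since $\Phi(V_*)\geq\Phi(G)=\delta-\e\delta/2$, we have $\delta(V_*)\geq\delta_0$ and
\begin{align*}
\codim V_*\leq\frac\lambda\kappa\Big(1-\delta+\frac{\e\delta}2\Big)\leq\frac{2\e\lambda}\kappa\lesssim\delta^{-17}\sqrt{\e s}.
\end{align*}

Suppose that $f$ does not vanish identically on $V_*$. Consider it as a function on the group $V_*$, with spectrum $S\subset\widehat{V_*}$. Clearly, $|S|\leq s\leq\lambda^2$. A subspace $U\subset\widehat{V_*}$ partitions $V_*$ into cosets of relative codimension $\dim U$, and one of them, say $V$, satisfies $\delta(V)\geq\delta(V_*)$. As $s(V)\leq|S/U|$, the inequality $\Phi(V)\leq\Phi(V_*)$ gives $|S|-|S/U|\leq\kappa\lambda\dim U$. So, \eqref{stab} holds on $V_*$. By Lemma \ref{inc}, there is a coset $V\subset V_*$ with
\begin{align*}
\delta(V)>\delta(V_*)+\frac\kappa\lambda(\codim V-\codim V_*).
\end{align*}
Then $\Phi(V)>\Phi(V_*)$, which is impossible. This proves the part a).

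For the part b), write $V_*=x_0+H$ and take the rows $x\in V_*$ and the columns $y\in H$.
\end{proof}

\section{Sharpness of the result}

The first example below is the XOR version of the set-intersection matrices used in \cite{L} to show that the conjecture cannot be improved. The second one is the extremal function for Theorem \ref{erd}.

\begin{theorem}\label{re} a) Let $q$ be a power of two and $1\leq d\leq q/2$. There is a function $f$ with $s\asymp dq$ and $\e\asymp d/q,\;\e\leq1/2,$ such that any zero submatrix of $\{f(x+y)\}$ has a side not exceeding $2^{-\sqrt{\e s}}N$. In particular, any coset on which $f$ vanishes has codimension at least $\sqrt{\e s}$.

b) For any even $s$, there is a function $f$ with $s$ nonzero Fourier coefficients and $\delta\asymp s^{-1/2}$ such that any coset on which $f$ vanishes satisfies $\codim V\gtrsim\delta^{-1}\sqrt{\e s}$.
\end{theorem}

\begin{proof}
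a) Let $q=2^j$ and $G=(\F_2^j)^d$, so that $N=q^d$. Put
\begin{align*}
f(x_1,\dots,x_d):=\#\{i:x_i=0\}.
\end{align*}
Then $s=d(q-1)+1\leq dq$ and $\e=1-(1-1/q)^d\in[d/(2q),d/q]$, whence $\sqrt{\e s}\leq d$. Suppose that $f(x+y)=0$ for all $x\in A,\;y\in B$. For every $i$, the projections $A_i$ and $B_i$ of these sets to the $i$th factor are disjoint. Therefore,
\begin{align*}
|A||B|\leq\prod_{i=1}^d|A_i||B_i|\leq\Big(\frac{q^2}4\Big)^d=4^{-d}N^2,
\end{align*}
and $\min(|A|,|B|)\leq2^{-d}N$. The statement on cosets follows by taking $A=x_0+H$ and $B=H$.

b) Let $G=\F_2^s$ and $f(x):=\sum_{i=1}^s(-1)^{x_i}$. Then $\delta=2^{-s}\binom s{s/2}\asymp s^{-1/2}$. If $f$ vanishes on $V$, then the image in $\widehat V$ of each of the $s$ frequencies coincides with the image of another one. So, there are at most $s/2$ distinct images, and they span $\widehat V$. Thus, $\dim V\leq s/2$ and
\begin{align*}
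\codim V\geq\frac s2\gtrsim\delta^{-1}\sqrt{\e s}.
\end{align*}
\end{proof}

\end{document}
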